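\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\Low}{\operatorname{Low}}
\newcommand{\esym}{\mathrm{ESYM}}

\title{A Short Proof of Quadratic Lower Bounds\\ for Algebraic Branching Programs and Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee, Kumar, She and Volk proved that a layered algebraic branching program (ABP) for $\sum_{i=1}^n x_i^n$ needs $\Omega(n^2)$ vertices, and $\Omega(n^2/\Delta)$ vertices when its edge labels have degree at most $\Delta$, over any field whose characteristic does not divide $n$. We give a proof that takes about a page. It consists of grouping the layers into blocks, applying the product rule, and counting monomials. It uses neither depth reduction nor algebraic geometry.

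The proof also gives the best possible bound. Over an algebraically closed field whose characteristic does not divide $d$, the smallest ABP for $\sum_{i=1}^n x_i^d$ has exactly $\lceil n/2\rceil\lfloor (d-1)/\Delta\rfloor+2$ vertices. The same count yields a short proof, over every field, of the quadratic formula lower bound for elementary symmetric polynomials.
\end{abstract}

\section{Introduction}

A basic task in algebraic complexity is to show that a given polynomial cannot be computed cheaply. The power sum $\sum_{i=1}^n x_i^n$ has long been a test case. Baur and Strassen \cite{Str73,BS83} showed that its circuits have size $\Omega(n\log n)$, which matches repeated squaring. In weaker models one can prove more. Chatterjee, Kumar, She and Volk \cite{CKSV22} showed that algebraic branching programs for this polynomial must have quadratic size. The purpose of this paper is to give a short and elementary proof of their theorem.

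\subsection{Algebraic Branching Programs}

\begin{definition}[Algebraic Branching Programs]\label{def:abp}
An \emph{algebraic branching program} (ABP) over a field $\F$ is a directed graph whose vertices are divided into layers $0,1,\ldots,L$, with every edge going from some layer to the next. Layer $0$ and layer $L$ are single vertices. Each edge carries a label in $\F[x_1,\ldots,x_n]$. The ABP computes the sum, over all paths from layer $0$ to layer $L$, of the product of the labels along the path. Its \emph{size} is its number of vertices.
\end{definition}

We write $\Delta\ge 1$ for an integer upper bound on the degrees of the labels. The usual model, with affine labels, is the case $\Delta=1$. We make no homogeneity assumption, and the number of layers is arbitrary.

\subsection{Lower bounds for algebraic branching programs}

We prove the main theorem of \cite{CKSV22} in the following sharp form.

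\begin{theorem}\label{thm:abp}
Let $n\ge1$ and $d\ge 2$, and let $\F$ be a field with $\Char(\F)\nmid d$. Every ABP over $\F$ that has labels of degree at most $\Delta$ and computes $\sum_{i=1}^n x_i^d$ has size at least
\[
\left\lceil \frac n2\right\rceil\cdot\left\lfloor\frac{d-1}{\Delta}\right\rfloor+2 .
\]
In particular, if $d=n$ and $\Delta<n$, the size is at least $n^2/(4\Delta)$.
\end{theorem}

The last statement needs some restriction on $\Delta$, because a single edge suffices when $\Delta\ge n$. The proof in \cite{CKSV22} works with $\Delta\le n/10$. Over algebraically closed fields, the displayed bound is attained for all $n$, $d$ and $\Delta$ (Section~\ref{sec:upper}).

\subsection{Lower bounds for algebraic formulas}

A formula is a rooted binary tree with $+$ and $\times$ at its internal vertices and variables or constants at its leaves. Let $\esym(n,d)$ be the sum of all multilinear monomials of degree $d$ in $x_1,\ldots,x_n$. Our method also gives the following.

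\begin{theorem}\label{thm:formula}
Let $2\le d\le n$. Over any field, every formula for $\esym(n,d)$ has at least $d(n-d+1)/4$ leaves labeled by variables.
\end{theorem}

For $d=0.1n$ this is the $\Omega(n^2)$ formula lower bound, proved in \cite{CKSV22} in characteristic zero or larger than $d$. Orzel \cite{Orz25} extended it to all characteristics.

\subsection{Previous work}

\paragraph*{Proofs by depth reduction.}
Kumar \cite{K19} proved the quadratic bound for homogeneous ABPs. He considers the polynomials computed before and after the vertices of one layer, and bounds the dimension of their common zero set using the singular locus of the power sum. Gesmundo, Ghosal, Ikenmeyer and Lysikov \cite{GGIL22} give a streamlined account of the homogeneous case, with the bound $\lceil n/2\rceil(d-1)$ on the number of internal vertices. Theorem~\ref{thm:abp} shows that this exact bound holds without homogeneity.

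The closest work to ours is \cite{CKSV22}, which handles general ABPs in two stages. First, Kumar's bound is shown to survive the addition of a structured error term. Second, the program is repeatedly split at a narrow layer and rewired into a shallower, ``multilayered'' program. This changes the polynomial being computed, and the errors from the $O(\log n)$ rounds are controlled by a geometric series.

\paragraph*{Proofs by B\'ezout's theorem.}
Sheshadri \cite{She26a,She26b} recently proved an $\Omega(n^2)$ lower bound on the determinantal complexity of the power sum over $\mathbb{C}$, and Kumar and Volk \cite{KV26} gave a short proof. See \cite{She26c} for positive characteristic and polynomial entries. The proof in \cite{KV26} builds an auxiliary system of equations from the kernels of the matrix and counts its solutions with the multihomogeneous B\'ezout theorem. Since determinants simulate ABPs efficiently, this route also gives quadratic ABP lower bounds, and it covers unlayered programs too. Our argument uses the layers. It recovers neither these results nor the bound of \cite{CKSV22} for unlayered ABPs.

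\paragraph*{Sources of the ideas.}
We take from \cite{K19} the idea of attaching two polynomials to each vertex, and from \cite{CKSV22} the idea of cutting at a few layers. Expressing all partial derivatives through one forward and one backward pass is the idea of Baur and Strassen \cite{BS83}, and a similar bilinear expression for the gradient appears in \cite{KV26}. Lemma~\ref{lem:count} is a special case of a standard fact: a subalgebra over which $\F[x_1,\ldots,x_n]$ is a finite module needs at least $n$ generators. We prove it by a monomial count in the style of Smolensky's proof \cite{Smo97} of the Baur--Strassen bound. Our contribution is the observation that all the cuts can be made at once, after which a single use of the product rule replaces both stages of \cite{CKSV22}.

\subsection{Proof Overview}

Take $\Delta=1$, and view the ABP as a product of matrices. Mark every $(d-1)$-st layer and multiply out the matrices between marked layers. The resulting blocks have degree at most $d-1$. By the product rule, the derivative $d\,x_i^{d-1}$ of the power sum is a sum of terms
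\[
(\text{prefix})\cdot(\text{derivative of one block})\cdot(\text{suffix}).
\]
The middle factor has degree at most $d-2$. If $r$ vertices are marked, the prefixes and suffixes have $2r$ entries in total. Treating these entries as coefficients, we obtain a rule that lowers the degree of any monomial divisible by some $x_i^{d-1}$.

Thus every polynomial in $n$ variables is a combination of finitely many fixed monomials, with coefficients that are polynomials in $2r$ quantities. A count shows that $2r\ge n$. There are $d-1$ disjoint ways to mark every $(d-1)$-st layer, so the ABP has at least $(d-1)n/2$ vertices.

\section{Notations and Preliminaries}

Throughout, $d\ge2$ is fixed, $\vx=(x_1,\ldots,x_n)$, and $\partial_i$ is the formal derivative with respect to $x_i$, applied entrywise to matrices. For a vector $\vb$ of non-negative integers we write $\vx^{\vb}=\prod_i x_i^{b_i}$ and $|\vb|=\sum_i b_i$.

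For a list $\vy=(y_1,\ldots,y_m)$ of polynomials in $\F[\vx]$, of any degrees, define
\[
\Low(\vy)=\operatorname{span}_{\F}\left\{\vy^{\va}\vx^{\vb} : \va\in\mathbb{Z}_{\ge0}^m,\ |\vb|\le d-2\right\}.
\]
This space contains all polynomials of degree at most $d-2$, and it is closed under multiplication by each $y_j$.

\subsection{A counting lemma}

\begin{lemma}\label{lem:count}
If $x_i^{d-1}\in\Low(y_1,\ldots,y_m)$ for every $i\in[n]$, then $m\ge n$.
\end{lemma}

\begin{proof}
For each $i$, fix an expression for $x_i^{d-1}$ as a linear combination of terms $\vy^{\va}\vx^{\vb}$ with $|\vb|\le d-2$. Let $C$ bound all the exponents $a_j$ in these $n$ expressions. Whenever a term $\vy^{\va}\vx^{\vb}$ has some $b_i\ge d-1$, we may replace a factor $x_i^{d-1}$ by its expression. In each resulting term, $|\vb|$ has dropped by at least $1$ and each $a_j$ has grown by at most $C$.

Starting from a monomial in $\vx$ of degree at most $D$, this process ends after at most $D$ rounds. Hence every such monomial lies in the span of the polynomials
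\[
\vy^{\va}\vx^{\vb},\qquad 0\le a_1,\ldots,a_m\le CD,\qquad 0\le b_1,\ldots,b_n\le d-2 .
\]
Distinct monomials in $\vx$ are linearly independent, so for every $D$,
\[
\binom{D+n}{n}\le (CD+1)^m\,(d-1)^n .
\]
As $D\to\infty$, the left side is $\Theta(D^n)$ and the right side is $O(D^m)$. Therefore $m\ge n$.
\end{proof}

\section{A lower bound for Algebraic Branching Programs}

In this section we prove Theorem~\ref{thm:abp}, so we assume that $\Char(\F)\nmid d$. We first treat products of matrices whose entries have degree less than $d$, and then reduce the general case to this one.

\subsection{A lower bound for labels of degree less than $d$}

\begin{lemma}\label{lem:blocks}
Suppose that $\sum_{i=1}^n x_i^d=N_1N_2\cdots N_q$, where $N_j$ is an $r_{j-1}\times r_j$ matrix of polynomials of degree at most $d-1$, and $r_0=r_q=1$. Then $r_1+\cdots+r_{q-1}\ge n/2$.
\end{lemma}

\begin{proof}
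Let $P_j=N_1\cdots N_j$ and $Q_j=N_{j+1}\cdots N_q$, with $P_0=Q_q=1$. These are a row and a column of length $r_j$. Let $\vy$ list the entries of $P_j$ and $Q_j$ for $1\le j\le q-1$, so that $\vy$ has length $2(r_1+\cdots+r_{q-1})$. By the product rule, for every $i\in[n]$,
\[
d\cdot x_i^{d-1}=\sum_{j=1}^q P_{j-1}\,(\partial_iN_j)\,Q_j .
\]
Each entry of $P_{j-1}$ and of $Q_j$ is $1$ or belongs to $\vy$, and each entry of $\partial_iN_j$ has degree at most $d-2$. So the right side lies in $\Low(\vy)$. Since $d\ne0$ in $\F$, so does $x_i^{d-1}$. By Lemma~\ref{lem:count}, $\vy$ has length at least $n$.
\end{proof}

\subsection{A lower bound for the general case}

\begin{proof}[Proof of Theorem~\ref{thm:abp}]
Let the layers $0,\ldots,L$ have $w_0,\ldots,w_L$ vertices. Let $M_j$ be the $w_{j-1}\times w_j$ matrix of labels between layers $j-1$ and $j$, with $0$ for a missing edge. Then $\sum_i x_i^d=M_1\cdots M_L$. Put $k=\lfloor (d-1)/\Delta\rfloor$. We may assume that $k\ge1$, since every ABP for this polynomial has at least two vertices.

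Fix a residue $c$ modulo $k$, and cut the product between $M_j$ and $M_{j+1}$ for every $0<j<L$ with $j\equiv c \pmod k$. This divides it into blocks of at most $k$ consecutive matrices. The product of each block has entries of degree at most $k\Delta\le d-1$. Applying Lemma~\ref{lem:blocks} to these block products gives
\[
\sum_{\substack{0<j<L\\ j\equiv c\ (\mathrm{mod}\ k)}} w_j\ \ge\ \left\lceil\frac n2\right\rceil .
\]
Summing over the $k$ residues and adding $w_0+w_L=2$ proves the bound.

Finally, if $d=n$ and $\Delta<n$, then $k\ge1$ and $2k\ge k+1\ge n/\Delta$. The size is then at least $nk/2\ge n^2/(4\Delta)$.
\end{proof}

\subsection{A matching upper bound}\label{sec:upper}

The following folklore construction shows that Theorem~\ref{thm:abp} is exact when $\F$ is algebraically closed. Over such a field, $x_i^d+x_j^d$ splits into linear factors. Pairing up the variables therefore writes $\sum_i x_i^d$ as a sum of $\lceil n/2\rceil$ products of $d$ linear forms. Compute each product along a path of $\lceil d/\Delta\rceil$ edges, with at most $\Delta$ factors on each edge, and let the paths share their endpoints. (If $\Delta\ge d$, use a single edge for the whole sum.) Each path has $\lceil d/\Delta\rceil-1=\lfloor(d-1)/\Delta\rfloor$ internal vertices, so the size equals the bound in Theorem~\ref{thm:abp}.

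\section{A lower bound for formulas}

In this section we prove Theorem~\ref{thm:formula}, and $\F$ is arbitrary. We again cut the computation into pieces of degree less than $d$, this time using the chain rule in place of the product rule.

\subsection{The derivatives of a formula}

\begin{lemma}\label{lem:formula}
Let $f\in\F[\vx]$ have a formula with $s$ leaves labeled by variables. Then there is a list $\vy$ of at most $4s/d$ polynomials such that $\partial_if\in\Low(\vy)$ for every $i\in[n]$.
\end{lemma}

\begin{proof}
Put $t=\lceil d/2\rceil$, and call a leaf labeled by one of $x_1,\ldots,x_n$ an $\vx$-leaf. While the formula has at least $t$ such leaves, choose a minimal subformula with at least $t$ of them. By minimality it has at most $\max\{1,2t-2\}\le d-1$ of them. In step $j$, replace the chosen subformula by a leaf labeled with a new variable $z_j$, and let $G_j(\vx,z_1,\ldots,z_{j-1})$ be the polynomial that it computed. The process stops after $r\le s/t$ steps. Let $G_{r+1}$ be the polynomial computed by what remains.

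Each $G_j$ is computed by a formula with at most $d-1$ $\vx$-leaves, so it has degree at most $d-1$ in $\vx$. Define $g_j=G_j(\vx,g_1,\ldots,g_{j-1})\in\F[\vx]$ recursively, so that $g_{r+1}=f$. Let $A_{ij}$ and $B_{j\ell}$ be the results of substituting $g_1,\ldots,g_r$ for $z_1,\ldots,z_r$ in $\partial G_j/\partial x_i$ and $\partial G_j/\partial z_\ell$, respectively. Then $A_{ij}\in\Low(g_1,\ldots,g_r)$, and the chain rule gives
\begin{equation}\label{eq:chain}
\partial_ig_j=A_{ij}+\sum_{\ell<j}B_{j\ell}\,\partial_ig_\ell .
\end{equation}

Set $h_{r+1}=1$ and $h_\ell=\sum_{j>\ell}h_jB_{j\ell}$ for $\ell=r,r-1,\ldots,1$. These polynomials do not depend on $i$. Multiply \eqref{eq:chain} by $h_j$ and sum over $j\in[r+1]$. The terms $h_\ell\,\partial_ig_\ell$ with $\ell\le r$ appear on both sides and cancel, leaving
\[
\partial_if=\sum_{j=1}^{r+1}h_jA_{ij}.
\]
So we may take $\vy=(g_1,\ldots,g_r,h_1,\ldots,h_r)$, which has length $2r\le 4s/d$.
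\end{proof}

\subsection{A quadratic lower bound for formulas}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Write $e_j=\esym(n,j)$, with $e_0=1$. The polynomial $\partial_ie_d$ is the coefficient of $T^{d-1}$ in $\prod_{\ell\ne i}(1+x_\ell T)=(1+x_iT)^{-1}\sum_j e_jT^j$. Expanding the inverse as a power series gives the standard identity
\[
\partial_ie_d=(-x_i)^{d-1}+\sum_{j=1}^{d-1}e_j\cdot(-x_i)^{d-1-j}.
\]
Suppose that $e_d$ has a formula with $s$ leaves labeled by variables, and let $\vy$ be the list from Lemma~\ref{lem:formula}. The identity shows that $x_i^{d-1}\in\Low(\vy,e_1,\ldots,e_{d-1})$ for every $i$. Lemma~\ref{lem:count} gives $4s/d+d-1\ge n$, that is, $s\ge d(n-d+1)/4$.
\end{proof}

\section{Open problems}

\begin{itemize}
\item Can a monomial count replace B\'ezout's theorem in the quadratic lower bounds for unlayered ABPs and for determinantal complexity? The step of our proof that fails for unlayered ABPs is the partition of the vertices into many disjoint sets, each of which cuts all long paths.
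\item What is the exact ABP size of $\sum_{i=1}^n x_i^d$ over $\mathbb{Q}$ or $\mathbb{R}$? For affine labels, it lies between the bound $\lceil n/2\rceil(d-1)+2$ of Theorem~\ref{thm:abp} and the size $n(d-1)+2$ of the obvious program.
\end{itemize}

\end{document}
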